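\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\HH}{\mathbf{H}}
\numberwithin{equation}{section}

\title{An optimisation-based criterion for the explosion and growth of branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A necessary and sufficient condition is given for the explosion of a general (Crump--Mode--Jagers) branching process, with no moment or regularity assumption. The condition is that a deterministic minimisation problem, built from a single generation, has a bounded value. When there is no explosion, the same value gives the time of the $n$th birth up to universal constant factors. The criterion becomes a logarithmic integral if the number of early births has a moment of some positive order, and an explicit series for every Bellman--Harris process. As an application, the order of the passage times of the right-most particle of a symmetric branching L\'evy process is found, the offspring mean being possibly infinite.
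\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Start a population with one individual born at time $0$. Each individual has $N\in\{0,1,\dots,\infty\}$ children and bears them at ages $A_1,A_2,\ldots\in[0,\infty)$. We record the ages in the point process $\xi=\sum_i\delta_{A_i}$, and different individuals use independent copies of $\xi$. We require only that $\xi$ be finite on bounded sets and that $1<\EE N\le\infty$. The ages may depend on each other and on $N$, may coincide, and may be zero.

Let $Z_t$ be the number of individuals born in $[0,t]$, and put
$$
T_n=\inf\{t: Z_t\ge n\},\qquad T_\infty=\lim_{n\to\infty}T_n .
$$
The process \emph{survives} if no generation is empty, and it is \emph{explosive} if $\PP(T_\infty<\infty)>0$. We wish to decide from the law of $\xi$ whether the process is explosive and, if it is not, how fast it grows.

Given $\alpha\ge0$ and $t\in(0,\infty]$, discard every child born at an age above $t$, and keep a child born at age $a\le t$ with probability $e^{-\alpha a}$, independently for different children. Let $q(\alpha,t)$ be the survival probability of the resulting Galton--Watson process, and let $q(\alpha)=q(\alpha,\infty)$. This number is determined by one generation: for $0<u\le1$,
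\begin{equation}\label{eq:q}
q(\alpha,t)\ge u\quad\Longleftrightarrow\quad 1-\EE\prod_{i:\,A_i\le t}\big(1-ue^{-\alpha A_i}\big)\ge u .
\end{equation}
For $x,y>0$ define
\begin{align*}
\tau(x,y)&=\inf\{t>0: q(y/t,t)\ge e^{-x}\},\\
D(x,y)&=\inf\Big\{\sum_{k=1}^m\tau(y_{k-1},y_k):\ m\ge0,\ x=y_0<y_1<\dots<y_m,\ y_m\ge y\Big\},
\end{align*}
where $\inf\emptyset=\infty$, and $D(x,y)=0$ for $y\le x$. Fix any $x_0>\log(1/q(0))$ and write $D(y)=D(x_0,y)$. This function is finite and non-decreasing, and it answers both questions.

\begin{theorem}\label{th:main}
The process is explosive if and only if $D$ is bounded. If it is not explosive, then
$$
\PP\Big(\tfrac1{250}D(\log n)\le T_n\le 5D(\log n)\ \Big|\ \mathrm{survival}\Big)\to1\quad\mbox{as } n\to\infty .
$$
\end{theorem}

The proof is in Section \ref{se:proof}. The idea is that among $e^x$ individuals, one is likely to have a family tree which survives the thinning, provided $q(\alpha,t)\ge e^{-x}$. The population can then grow at rate $\alpha$ without waiting for any age above $t$. So $\tau(x,y)$ is roughly a time within which a population of size $e^x$ can be multiplied by $e^y$, and $D$ is the cost of the best sequence of such steps. The substance of the theorem is that no other way of growing is faster by more than a constant factor.

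Our starting point is the paper of Driver \& Tehranchi \cite{DT}. They write the generating functional of a branching Markov process as the value of a control problem, and extract asymptotics by inserting feasible controls. They assume a bounded offspring mean, in order to exclude explosion. Theorem \ref{th:main} pursues their programme without that assumption. At the price of constant factors, the control problem becomes a deterministic shortest-path problem on a half-line.

In most cases this problem can be solved. Let
$$
\rho(x)=\sup\{\alpha\ge0: q(\alpha)\ge e^{-x}\},\qquad I(y)=\int_{x_0}^y\frac{dx}{\rho(x)} .
$$
One may regard $\rho(x)$ as the Malthusian parameter of a population of size $e^x$.

\begin{theorem}\label{th:integral}
We have $I(y)\le D(y)$ for $y\ge x_0$. If $\EE[(\sum_ie^{-\beta A_i})^p]<\infty$ for some $\beta\ge0$ and $0<p\le1$, then there is a constant $C$ such that $D(y)\le \frac{12}{p}I(y)+C$ for $y\ge x_0$.
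\end{theorem}

\begin{corollary}\label{th:log}
Suppose that $\EE[\xi([0,\delta])^p]<\infty$ for some $\delta,p>0$. Then the process is explosive if and only if
\begin{equation}\label{eq:log}
\int_1^\infty\log\frac1{q(\alpha,\delta)}\,\frac{d\alpha}{\alpha^2}<\infty .
\end{equation}
Condition \eqref{eq:log} is necessary for explosion even without the moment assumption.
\end{corollary}

Now let $N$ be finite, and let the ages be independent copies of a variable $A$, independent of $N$. Up to the lifetime of the ancestor, the birth times are then the death times in the Bellman--Harris process with lifetime $A$ and offspring number $N$. In particular, the two processes are explosive together. Let $h(u)=1-\EE(1-u)^N$, and define
$$
u_0=e^{-x_0},\qquad u_{n+1}=h^{-1}(u_n),\qquad m_n=\frac{u_n}{u_{n+1}},\qquad \alpha_n=\sup\{\alpha\ge0: m_n\EE e^{-\alpha A}\ge1\}.
$$
Thus $m_n$ is an effective offspring mean for generation $n$, and $\alpha_n\in(0,\infty]$ is the corresponding Malthusian parameter.

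\begin{theorem}\label{th:BH}
For any laws of $N$ and $A$ as above, the Bellman--Harris process is explosive if and only if
$$
\sum_{n\ge0}\frac{\log m_n}{\alpha_n}<\infty .
$$
More precisely, if $S(y)$ denotes the sum of the terms with $u_n>e^{-y}$, then there is a constant $C$ such that $\frac17S(y)-C\le D(y)\le 8S(y)+C$ for all $y$.
\end{theorem}

\begin{remark}
The explosion problem is an old one. For exponential lifetimes it is settled by a classical integral test; see Harris \cite[Chapter V]{H}. For Bellman--Harris processes, Sevast'yanov \cite{S}, Grey \cite{G}, Vatutin \cite{V} and Grishechkin \cite{Gr} found necessary conditions and sufficient conditions, which agree under regularity assumptions. Bramson \cite{Br} and Dekking \& Host \cite{DH} treated the case where zero lifetimes form a critical process.

The closest result to Theorem \ref{th:BH} is due to Amini, Devroye, Griffiths \& Olver \cite{ADGO}. They showed that if $\PP(N\ge k^{1+\varepsilon})\ge1/k$ for all large $k$, then explosion is equivalent to the summability of the smallest lifetimes in successive generations. They also showed that this equivalence can fail for lighter tails.

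For general $\xi$, Komj\'athy \cite{K} proved comparison theorems and treated several families of examples, and Iyer \cite{I} gave a sufficient condition. Alsmeyer, Kolesko, Meiners \& Stonner \cite{AKMS} obtained an integral test for Poisson $\xi$ with mean one at age zero. We know of no earlier criterion that covers all Bellman--Harris processes, or all $\xi$.
\end{remark}

\begin{remark}
The growth estimate in Theorem \ref{th:main} is sharp only up to constants. When there is a Malthusian parameter, much more is known; see Nerman \cite{N}. The interest of the estimate lies in the processes which have none.
\end{remark}

For an application we return to the model of \cite[Theorem 1.5]{DT}. Particles move as independent copies of a L\'evy process $X$ started at $0$, and each splits at a constant rate $\lambda>0$ into $N$ particles. The births form a general branching process with $\xi=N\delta_E$, where $E$ is exponential with rate $\lambda$. Let $D$ be the function associated with this $\xi$, and let $H_R$ be the first time that a particle lies to the right of $R$. Put
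$$
p(t,R)=\PP\Big(\sup_{s\le t}X_s>R\Big),\qquad L(R)=\inf_{t>0}\Big\{t+D\Big(\log\frac1{p(t,R)}\Big)\Big\}.
$$

\begin{theorem}\label{th:levy}
Suppose that $X$ is symmetric and not identically zero, that $2\le N<\infty$ almost surely, and that the process is not explosive. Then
$$
\PP\big(\tfrac1{2000}L(R)\le H_R\le33L(R)\big)\to1\quad\mbox{as }R\to\infty .
$$
\end{theorem}

Here neither $X$ nor $N$ needs a finite mean.

Section \ref{se:proof} derives Theorem \ref{th:main} from a non-asymptotic estimate, Theorem \ref{th:quantile}. Section \ref{se:bounds} evaluates $D$, proving Theorems \ref{th:integral} and \ref{th:BH} and Corollary \ref{th:log}, and gives examples. Theorem \ref{th:levy} is proved in Section \ref{se:levy}. We use nothing from the literature beyond textbook facts.

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

For measurable $g:[0,\infty)\to[0,1]$, let
$$
\HH(g)=1-\EE\prod_i\big(1-g(A_i)\big).
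$$
The functional $\HH$ is increasing and satisfies $\HH(g)\le\EE\min\{1,\sum_ig(A_i)\}$. It is subadditive, in the sense that $\HH(g_1+g_2)\le\HH(g_1)+\HH(g_2)$ whenever $g_1g_2=0$.

Write $e_{\alpha,t}(a)=e^{-\alpha a}\one_{\{a\le t\}}$. If $N'$ is the number of children of one individual that are kept in the thinning, then
\begin{equation}\label{eq:series}
\frac{\HH(ue_{\alpha,t})}{u}=\frac{1-\EE(1-u)^{N'}}{u}=\sum_{j\ge0}\PP(N'>j)(1-u)^j .
\end{equation}
This is non-increasing in $u$, and $q(\alpha,t)$ is the largest fixed point of $u\mapsto\HH(ue_{\alpha,t})$. Hence $u\le q(\alpha,t)$ if and only if $u\le\HH(ue_{\alpha,t})$, which is \eqref{eq:q}.

Fix $y>0$ and mark each individual independently with probability $\varepsilon=e^{-y}$. Let
$$
F(t)=1-\EE(1-\varepsilon)^{Z_t}
$$
be the probability that a marked individual is born by time $t$, so that $F=0$ on $(-\infty,0)$. Conditioning on the first generation gives
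\begin{equation}\label{eq:F}
F(t)=\varepsilon+(1-\varepsilon)\HH\big(F(t-\cdot)\big)\quad\mbox{for }t\ge0 .
\end{equation}
If $Z_t$ is finite then $Z$ is constant on a right neighbourhood of $t$, because $\xi$ is locally finite. So $Z$ and $F$ are right-continuous and non-decreasing. Define the quantiles
$$
s(x)=\inf\{t\ge0:F(t)\ge e^{-x}\}.
$$
We shall deduce Theorem \ref{th:main} from the following estimate, which is uniform in $y$.

\begin{theorem}\label{th:quantile}
For $x\ge x_0$ we have $s(x)\le2D(x,y)$. There is an $x_*\ge x_0$, depending only on the law of $\xi$ and on $x_0$, such that
$$
s(x)\ge\tfrac1{101}D(5x,y/2)\quad\mbox{for all }x\ge x_* .
$$
\end{theorem}

We first record some elementary properties of the minimisation problem.

\begin{lemma}\label{th:elem}
The functions $\tau$ and $D$ are non-increasing in the first argument and non-decreasing in the second. Moreover, for $c\ge1$:
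\begin{enumerate}
\item $q(y/t,t)\ge e^{-x}$ for all $t>\tau(x,y)$, and $\tau(x,cy)\le c\,\tau(x,y)$;
\item $D(x,y)\le D(x,x')+D(x',y)$, and $D(x,cy)\le cD(x,y)$ if $y>x$;
\item $D(y)\le(1+y)\tau(x_0,1)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q(\alpha,t)$ decreases in $\alpha$ and increases in $t$. This gives (1) and the monotonicity of $\tau$. That $D$ increases in $y$ is clear. A sequence starting at $x$ can be made to start at $x'>x$ by replacing all of its terms that are at most $x'$ by the single term $x'$, and this does not raise its cost. For (2), concatenate two sequences, or replace the last term $y_m$ by $cy_m$.

For (3), let $u=e^{-x_0}<q(0)$. Since $\PP(N\ge2)>0$, the sum in \eqref{eq:series} is strictly decreasing in $u$ when $\alpha=0$ and $t=\infty$. Therefore $\HH(u)>u$. By monotone convergence, $\HH(ue_{1/t,t})>u$ for large $t$, so $\tau(x_0,1)<\infty$. Now use a sequence with one step.
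\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n\ge2$. If $y=\log n$, then $F(t)\ge\frac12\PP(T_n\le t)$. Hence for $x\ge x_*$,
\begin{equation}\label{eq:low}
\PP(T_n\le t)\le2e^{-x}\quad\mbox{whenever } t<\tfrac1{101}D(5x,\tfrac12\log n).
\end{equation}
If $y=2\log n$, then $F(t)\le\PP(T_n\le t)+1/n$. Hence
\begin{equation}\label{eq:up}
\PP\big(T_n\le2D(2\log n)\big)\ge e^{-x_0}-1/n .
\end{equation}
If $D\le B$, then \eqref{eq:up} gives $\PP(T_\infty\le2B)\ge e^{-x_0}$, and the process is explosive.

Suppose that $D$ is unbounded. By Lemma \ref{th:elem}, for fixed $x$ and large $n$,
$$
D(5x,\tfrac12\log n)\ge\tfrac12D(\log n)-D(5x).
$$
Since $x$ in \eqref{eq:low} is arbitrarily large, we get $\PP(T_n\le\frac1{250}D(\log n))\to0$. In particular, the process is not explosive.

For the upper bound on $T_n$, fix an integer $K$ and $\eta>0$. On survival the generation sizes tend to infinity almost surely. So there are $j$ and $t_0$ such that, outside an event of probability $\eta$, survival implies that at least $K$ members of generation $j$ are born by time $t_0$. These individuals start independent copies of the process. By \eqref{eq:up} and Lemma \ref{th:elem}, for large $n$ each copy reaches size $n$ within time $4D(\log n)$ with probability at least $e^{-x_0}/2$. Consequently
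$$
\limsup_{n\to\infty}\PP\big(T_n>5D(\log n),\ \mathrm{survival}\big)\le\eta+(1-e^{-x_0}/2)^K ,
$$
and the right-hand side can be made arbitrarily small.
\end{proof}

We turn to Theorem \ref{th:quantile}. The upper bound comes from a subsolution of \eqref{eq:F}. Comparison arguments of this kind are standard in the explosion problem \cite{S,G,K}, and the construction in stages is in the spirit of \cite{ADGO} and \cite[Lemma 4.2]{DT}.

\begin{proof}[Proof of the upper bound in Theorem \ref{th:quantile}]
Let $v:\mathbb R\to[0,1]$ be measurable and vanish on $(-\infty,0)$, and suppose that
\begin{equation}\label{eq:sub}
v(t)\le\max\{\varepsilon,\HH(v(t-\cdot))\}\quad\mbox{for }t\ge0 .
\end{equation}
We claim that $v\le F$. The right-hand side of \eqref{eq:sub} is at most $\varepsilon+(1-\varepsilon)\HH(v(t-\cdot))$. By induction on $j$, therefore, $v(t)$ is at most the probability that by time $t$ either a marked individual of a generation before $j$, or any individual of generation $j$, has been born. These events decrease in $j$. On their intersection, either a marked individual is born by time $t$, or $Z_t=\infty$, and in the second case a marked one is born by time $t$ almost surely. This proves the claim.

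If $x\ge y$ then $s(x)=0$. Otherwise take $x=y_0<\dots<y_m$ with $y_m\ge y$, and take $t_k>\tau(y_{k-1},y_k)$. Put $\gamma_k=y_k/t_k$ and $b_k=2\sum_{j>k}t_j$, so that $b_m=0$ and $b_{k-1}=b_k+2t_k$. Define
$$
v_k(t)=e^{-y_{k-1}}\min\{1,e^{\gamma_k(t-b_{k-1})}\}\one_{\{t\ge b_k\}},\qquad v=\max_{1\le k\le m}v_k .
$$
If $t\ge b_k+t_k$, then $v_k(t-\cdot)\ge v_k(t)e_{\gamma_k,t_k}$ and $v_k(t)\le q(\gamma_k,t_k)$. So \eqref{eq:q} gives
\begin{equation}\label{eq:vk}
v_k(t)\le\HH\big(v_k(t)e_{\gamma_k,t_k}\big)\le\HH\big(v(t-\cdot)\big).
\end{equation}
If $b_k\le t<b_k+t_k$, then $v_k(t)\le e^{-y_k}$. For $k=m$ this is at most $\varepsilon$. For $k<m$ it equals $v_{k+1}(t)$, and \eqref{eq:vk} applies to $v_{k+1}(t)$ because $t\ge b_{k+1}+t_{k+1}$. Hence \eqref{eq:sub} holds, and $F(b_0)\ge v(b_0)=e^{-x}$. Thus $s(x)\le2\sum_kt_k$, and it remains to take the infimum.
\end{proof}

The lower bound rests on two lemmas. The first says that a defect of order $u^2$ in \eqref{eq:q} can be repaired by halving $u$.

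\begin{lemma}\label{th:margin}
There is a $\kappa>0$, depending only on the law of $\xi$, with the following property. If $t<\infty$, $\alpha t\ge1$, $0<u\le1$ and $\HH(ue_{\alpha,t})\ge u-\kappa u^2$, then $q(\alpha,t)\ge u/2$.
\end{lemma}

\begin{proof}
If $\xi(\{0\})\ge1$ almost surely, then $q\equiv1$. Otherwise there is a $\delta>0$ with $\PP(\xi([0,\delta])=0)>0$. Choose also $t_0>0$ with $\PP(\xi([0,t_0])\ge2)>0$.

We first show that $\PP(N'\ne1)\ge\pi$ for some $\pi>0$ not depending on $\alpha$ or $t$. If $\alpha\le1/t_0$, then $t\ge t_0$ and
$$
\PP(N'\ge2)\ge e^{-2}\,\PP\big(\xi([0,t_0])\ge2\big).
$$
If $\alpha>1/t_0$, then on the event $\{\xi([0,\delta])=0\}$ each child is kept with probability at most $\theta=e^{-\delta/t_0}<1$. On this event the thinning can be done in two rounds, of which the second keeps each child with probability exactly $\theta$. The chance that the second round leaves exactly one child is at most $\sup_jj\theta(1-\theta)^{j-1}<1$. So $\pi$ exists.

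Let $\kappa=\pi/5$, and let $\phi(u)$ be the sum in \eqref{eq:series}, so that $\phi(u)\ge1-\kappa u$. Put
$$
\Sigma=\sum_{j\ge1}\PP(N'>j)(1-u)^{j-1}.
$$
Then $\Sigma\ge\PP(N'\ge2)$, and also $\Sigma\ge\phi(u)-\PP(N'\ge1)\ge\PP(N'=0)-\kappa$. Hence $\Sigma\ge(\pi-\kappa)/2=2\kappa$. Since $(1-u/2)^j-(1-u)^j\ge\frac u2(1-u)^{j-1}$ for $j\ge1$, we obtain $\phi(u/2)\ge\phi(u)+\frac u2\Sigma\ge1$. Now apply \eqref{eq:q}.
\end{proof}

The second lemma is the heart of the argument. It reads one step of the minimisation problem off the function $F$, and pays for that step with an increment of $s$.

\begin{lemma}\label{th:stage}
There is an $x_*\ge x_0$, not depending on $y$, with the following property. If $x_*\le x\le y/10$ and $\sigma>s(x)$, then there is an $x'\ge10x$ such that
$$
\tau(5x,x'/10)\le2\big(s(x)-s(x')\big)+\sigma e^{-x}.
$$
\end{lemma}

\begin{proof}
Throughout, $x$ is large in terms of $\kappa$ and $x_0$ only. The quantile $s(x)$ is finite by the upper bound. Let
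$$
\Delta=s(x)-s(10x)+\sigma e^{-x},\qquad\alpha=x/\Delta .
$$
Since $F$ is upper semicontinuous, the function $F(t)e^{-\alpha t}$ attains its maximum over $[s(10x),s(x)]$ at some point $r$. Put $u=F(r)$ and $d=r-s(10x)$, so that $d\le\Delta$. Comparing $r$ with $s(x)$ gives $u\ge e^{-x-\alpha\Delta}=e^{-2x}$. By the choice of $r$,
$$
F(r-a)\le ue^{-\alpha a}\quad\mbox{for }0\le a\le d .
$$
Let $g(a)=F(r-a)\one_{\{a>d\}}$. Then $g\le e^{-10x}$, and $g$ vanishes outside $[0,\sigma]$. By \eqref{eq:F}, subadditivity and $\varepsilon\le e^{-10x}$,
\begin{equation}\label{eq:split}
u\le e^{-10x}+\HH(ue_{\alpha,\Delta})+\HH(g).
\end{equation}

Suppose first that $\HH(g)\le e^{-9x/2}$. Then \eqref{eq:split} gives
$$
\HH(ue_{\alpha,\Delta})\ge u-2e^{-x/2}u^2\ge u-\kappa u^2 .
$$
By Lemma \ref{th:margin}, $q(\alpha,\Delta)\ge u/2\ge e^{-5x}$. Thus $\tau(5x,x)\le\Delta$, and we may take $x'=10x$.

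Suppose now that $\HH(g)>e^{-9x/2}$. Let $J=\lceil x/\log2\rceil$, and divide $[0,\sigma]$ into the interval $[0,2^{-J}\sigma]$ and the $J$ intervals $(2^{-j-1}\sigma,2^{-j}\sigma]$, $0\le j<J$. By subadditivity, one of these intervals, say $B$, satisfies
$$
\HH(g\one_B)\ge\frac{e^{-9x/2}}{J+1}\ge e^{-5x}.
$$
Let $\ell$ be the right endpoint of $B$. Write $\sup_Bg=e^{-w}$, where $10x\le w<\infty$, and set $x'=2w$. For $a\le\ell$ we have $e^{-5x}e^{-wa/(2\ell)}\ge e^{-w}$, and therefore
$$
\HH\big(e^{-5x}e_{w/(2\ell),\ell}\big)\ge\HH(g\one_B)\ge e^{-5x}.
$$
By \eqref{eq:q}, it follows that $\tau(5x,x'/10)\le\tau(5x,w/2)\le\ell$.

It remains to bound $\ell$. If $B=[0,2^{-J}\sigma]$, then $\ell\le\sigma e^{-x}$. Otherwise there is an $a\in B$ with $F(r-a)\ge e^{-2w}$, and $a>\ell/2$. Then $s(x')\le r-a\le s(x)-\ell/2$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:quantile}]
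Enlarge $x_*$ so that $100e^{-x_*}\le1$. Let $x\ge x_*$ and $\sigma>s(x)$. Starting from $y_0=x$, apply Lemma \ref{th:stage} repeatedly to obtain $y_k\ge10y_{k-1}$, and stop at the first $m\ge0$ with $y_m>y/10$. By Lemma \ref{th:elem},
$$
\tau(5y_{k-1},5y_k)\le50\,\tau(5y_{k-1},y_k/10)\le100\big(s(y_{k-1})-s(y_k)\big)+50\sigma e^{-y_{k-1}}.
$$
We have $\sum_ke^{-y_k}\le2e^{-x}$, so summing over $k$ gives $D(5x,y/2)\le100s(x)+\sigma$. Let $\sigma\downarrow s(x)$.
\end{proof}

\section{Bounding the value function}\label{se:bounds}

We now compare $D$ with the integral $I$ and the sum $S$. The process plays no further part in these comparisons. Lower bounds on $D$ come from estimating the cost of each step, and upper bounds from inserting a particular sequence. Note that $\rho$ is non-decreasing, and that $\rho(x_0)>0$ because $\tau(x_0,1)<\infty$.

\begin{proof}[Proof of Theorem \ref{th:integral}]
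Let $x_0=y_0<\dots<y_m$ and $t_k>\tau(y_{k-1},y_k)$. Then $q(y_k/t_k)\ge e^{-y_{k-1}}$, so $\rho\ge y_k/t_k$ on $[y_{k-1},\infty)$. Hence $\int_{y_{k-1}}^{y_k}dx/\rho(x)\le t_k$, and $I\le D$ follows.

For the converse, let $W=\sum_ie^{-\beta A_i}$. Suppose that $\rho(x)>2\beta$ for all large $x$. Take $x$ large, $2\beta<\alpha<\rho(x)$, $u=e^{-x}$ and $t=6x/(p\alpha)$. The children born after age $t$ contribute little:
$$
\HH\big(ue_{\alpha,\infty}\one_{(t,\infty)}\big)\le\EE\min\{1,e^{-\alpha t/2}W\}\le e^{-3x}\,\EE W^p\le\kappa u^2 .
$$
Since $\HH(ue_{\alpha,\infty})\ge u$, subadditivity and Lemma \ref{th:margin} give $q(\alpha,t)\ge u/2\ge e^{-2x}$. As $\alpha t\ge4x$, we have $\tau(2x,4x)\le t$. Letting $\alpha\uparrow\rho(x)$ yields
$$
\tau(2x,4x)\le\frac{6x}{p\,\rho(x)}\le\frac{12}p\int_{x/2}^x\frac{dz}{\rho(z)} .
$$
Sum this over $x=2^kx_1$ with $2x<y$, where $x_1$ is large and fixed. The result is $D(y)\le D(2x_1)+\frac{12}pI(y)$.

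In the remaining case $\rho$ is bounded, and we can choose a larger supply of admissible ages. Indeed, let $\bar\rho=\sup\rho<\infty$ and $0<\alpha<\bar\rho$, and pick $x_1\geq x_0$ with $\rho(x_1)>\alpha$. Then $q(\alpha)>0$. Since $\bar\rho<\infty$, it is not the case that $\xi(\{0\})\ge1$ almost surely, so the thinned process cannot have exactly one child almost surely. It is therefore supercritical, and by monotone convergence of its mean it remains so when ages above some finite $t_1$ are discarded. Put $x_2=\max\{x_0,\log(1/q(\alpha,t_1))\}$. Then $\tau(x_2,y)\le\max\{t_1,y/\alpha\}$. Taking $\alpha=\bar\rho/2$ and using $I(y)\ge(y-x_0)/\bar\rho$, we get $D(y)\le2I(y)+C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:log}]
Discarding the children born after age $\delta$ does not affect explosivity. Indeed, if $Z_t=\infty$, then by K\"onig's lemma there is an infinite line of descent born entirely by time $t$. Only finitely many ages along this line exceed $\delta$, so one of the countably many individuals starts a truncated process which explodes.

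We may therefore replace $\xi$ by its restriction to $[0,\delta]$, so that $q(\alpha,\delta)=q(\alpha)$. If the truncated mean is at most one, there are two cases. Either $\xi=\delta_0$ almost surely, in which case the process explodes and $q\equiv1$. Or else $q(\alpha)=0$ for $\alpha>0$, and the process, which dies out or is a single line with independent ages, does not explode.

If the truncated mean exceeds one, Tonelli's theorem gives
\begin{equation}\label{eq:tonelli}
\int_{x_0}^\infty\frac{dx}{\rho(x)}=\int_{x_0}^\infty\int_{\rho(x)}^\infty\frac{d\alpha}{\alpha^2}\,dx=\int_0^\infty\Big(\log\frac1{q(\alpha)}-x_0\Big)_+\frac{d\alpha}{\alpha^2}.
\end{equation}
The last integrand vanishes for $\alpha<\rho(x_0)$, so $I$ is bounded if and only if \eqref{eq:log} holds. Apply Theorems \ref{th:main} and \ref{th:integral}, with $\beta=0$ and with $\min\{p,1\}$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BH}]
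Write $z_n=\log(1/u_n)$ and $\mu_n=\log m_n=z_{n+1}-z_n$. The ratio $h(u)/u$ is decreasing, and it exceeds one on $(0,q(0))$. So $\mu_n$ and $\alpha_n$ are positive and non-decreasing, and $z_n\to\infty$. Also $\HH(ue_{\alpha,t})=h(u\,\EE[e^{-\alpha A};A\le t])$, whence
\begin{equation}\label{eq:BH}
q(\alpha,t)\ge u_n\quad\Longleftrightarrow\quad\EE[e^{-\alpha A};A\le t]\ge e^{-\mu_n}.
\end{equation}

We begin with the upper bound on $D$. Let $0<\alpha<\alpha_n$ and $t=4z_{n+1}/\alpha$. Then
$$
\EE[e^{-\alpha A};A\le t]\ge\frac1{m_n}-u_{n+1}^4\ge\frac{1-u_{n+1}^3}{m_n}.
$$
By the concavity of $h$, this gives $\HH(u_ne_{\alpha,t})\ge u_n(1-u_{n+1}^3)\ge u_n-u_n^4$. For $n$ at least some $n_0$, Lemma \ref{th:margin} now shows that $q(\alpha,t)\ge u_n/2\ge e^{-2z_n}$. Therefore
$$
\tau(2z_n,4z_{n+1})\le\frac{4z_{n+1}}{\alpha_n}\quad\mbox{for }n\ge n_0 .
$$
Define $n_{k+1}=\max\{n:z_n\le2z_{n_k+1}\}$, which exceeds $n_k$. For $k\ge1$, the maximality of $n_k$ gives $z_{n_k+1}>2z_{n_{k-1}+1}$. So $z_{n_k+1}\le2(z_{n_k+1}-z_{n_{k-1}+1})$, and
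$$
\tau(2z_{n_k},2z_{n_{k+1}})\le\frac{4z_{n_k+1}}{\alpha_{n_k}}\le8\sum_{n=n_{k-1}+1}^{n_k}\frac{\mu_n}{\alpha_n}.
$$
Summing over the $k\ge1$ with $2z_{n_k}<y$ yields $D(y)\le D(2z_{n_1})+8S(y)$.

For the lower bound, take $x_0=y_0<\dots<y_m$ with $y_m\ge y$, and $t_k>\tau(y_{k-1},y_k)$. Let block $k$ consist of the $n$ with $y_{k-1}\le z_n<y_k$. Every term of $S(y)$ has its index in some block. For $n$ in block $k$ we have $q(y_k/t_k,t_k)\ge u_n$, so \eqref{eq:BH} gives
\begin{equation}\label{eq:block}
\alpha_n\ge y_k/t_k\qquad\mbox{and}\qquad\PP(A\le t_k)\ge e^{-\mu_n}.
\end{equation}
Call an index $n$ in block $k$ \emph{good} if $z_{n+1}\le3y_k$, and \emph{bad} otherwise. The $\mu_n$ of the good indices in block $k$ sum to at most $3y_k$. By \eqref{eq:block}, these indices contribute at most $3t_k$ to $S(y)$.

A bad index $n\ge1$ is the last one in its block, and it satisfies $\mu_n>2z_n>2\mu_{n-1}$. Let $n-1$ lie in block $j$. Then \eqref{eq:block} gives $\EE e^{-\alpha A}\ge e^{-\alpha t_j-\mu_n/2}$ for all $\alpha\ge0$. It follows that $\alpha_n\ge\mu_n/(2t_j)$, that is, $\mu_n/\alpha_n\le2t_j$. A given $j$ arises in this way at most twice, since $n$ must be the last index of block $j$ or the successor of that index. Altogether $S(y)\le\mu_0/\alpha_0+7\sum_kt_k$, and so $S(y)\le\mu_0/\alpha_0+7D(y)$.

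The criterion for explosion now follows from Theorem \ref{th:main}.
\end{proof}

The next corollary extends Bramson's criterion \cite{Br} to ages with arbitrary dependence. It includes the Poisson case studied in \cite{AKMS}.

\begin{corollary}\label{th:critical}
Suppose that $\EE\,\xi(\{0\})=1$, that $\PP(\xi(\{0\})=1)<1$, and that $\EE[\xi([0,\delta])^{1+\eta}]<\infty$ for some $\delta>0$ and $0<\eta\le1$. Let $\nu(t)=\EE\,\xi((0,t])$ and $\nu^{-1}(w)=\inf\{t:\nu(t)\ge w\}$. Then the process is explosive if and only if
$$
\sum_{k\ \mathrm{large}}\nu^{-1}\big(e^{-2^k}\big)<\infty .
$$
\end{corollary}

\begin{proof}
If $\nu(\delta)=0$, then $q(\alpha,\delta)=0$ and $\nu^{-1}\ge\delta$, so both statements are false. Otherwise let $\hat\nu(\alpha)=\int_{(0,\delta]}e^{-\alpha t}d\nu(t)$, so that $\EE N'=1+\hat\nu(\alpha)$. From \eqref{eq:series} and the inequality $(1-u)^j\le1-ju+(ju)^{1+\eta}$ we get
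$$
1+\hat\nu(\alpha)-Cu^\eta\le\frac{\HH(ue_{\alpha,\delta})}u\le1+\hat\nu(\alpha)-u\,\PP\big(\xi(\{0\})\ge2\big).
$$
The last probability is positive. Hence $\log(1/q(\alpha,\delta))$ and $\log(1/\hat\nu(\alpha))$ are comparable for large $\alpha$.

Put $b(x)=\sup\{\alpha:\hat\nu(\alpha)\ge e^{-x}\}$. As in \eqref{eq:tonelli}, condition \eqref{eq:log} is equivalent to $\int^\infty dx/b(x)<\infty$, and so to $\sum_k2^k/b(2^k)<\infty$. For $0<t\le\delta$ we have
$$
e^{-\alpha t}\nu(t)\le\hat\nu(\alpha)\le\nu(t-)+\nu(\delta)e^{-\alpha t}.
$$
These bounds give $\frac12\nu^{-1}(e^{-2x})\le x/b(x)\le2\nu^{-1}(e^{-x/2})$ for large $x$, which completes the proof.
\end{proof}

\begin{remark}
Here are two Bellman--Harris examples with infinite mean which lie outside the hypothesis of \cite{ADGO}. In both, $N$ has all moments of order less than one, so Theorem \ref{th:integral} applies.

First let $\PP(N>k)\sim k^{-1}\exp((\log k)^b)$ with $0<b<1$, and let $\PP(A\le t)=\exp(-t^{-\gamma})$ with $\gamma>0$. Then $\log(e^xh(e^{-x}))\sim x^b$, while $-\log\EE e^{-\alpha A}$ is of order $\alpha^{\gamma/(1+\gamma)}$. So $\rho(x)$ is of order $x^\theta$, where $\theta=b(1+\gamma)/\gamma$. The process is explosive if and only if $\theta>1$. The time $T_n$ is of order $\log\log n$ if $\theta=1$, and of order $(\log n)^{1-\theta}$ if $\theta<1$.

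Next let $\PP(N>k)\sim c/(k\log k)$, and let $\PP(A\le t)\sim1/\log(1/t)$ as $t\downarrow0$. Then $e^xh(e^{-x})\sim c\log x$ and $\EE e^{-\alpha A}\sim1/\log\alpha$, so $\rho(x)=x^{c+o(1)}$. The process is explosive if $c>1$, and is not if $c<1$. When $1<c<2$, deleting each child with probability one half therefore prevents explosion, although the mean stays infinite.
\end{remark}

\begin{remark}
The moment assumption in Corollary \ref{th:log} cannot be dropped. If all ages equal one, there is no explosion. But if also $\PP(N>k)\sim1/\log k$, then $q(\alpha,1)\ge c/\alpha$ for some $c>0$ and all large $\alpha$, so \eqref{eq:log} holds with $\delta=1$. The integral does not account for the wait before a very large family arrives. This is the reason for the cut-off $t$ in the definition of $\tau$.
\end{remark}

\section{An application to the right-most particle}\label{se:levy}

In the setting of Theorem \ref{th:levy}, survival is certain. Since $N\ge2$, the number of particles alive at time $t$ lies between $Z_t/2$ and $Z_t$. Given the genealogy, the ancestral path of each particle has the law of $X$. We write $L=L(R)$. Note that $L\to\infty$ as $R\to\infty$, because $D$ is unbounded and $p(t,R)\to0$ uniformly for bounded $t$.

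\begin{proof}[Proof of Theorem \ref{th:levy}]
For the lower bound, let $t=L/2000$, $y=\log(1/p(t,R))$ and $n=\lfloor e^{y/2}\rfloor$. By the definition of $L$ we have $D(y)\ge L/2$. Hence $y\to\infty$, and for large $R$ Lemma \ref{th:elem} gives $D(\log n)\ge D(y)/3\ge L/6$. Conditioning on the genealogy, we get
$$
\PP(H_R<t)\le\PP(T_n\le t)+ne^{-y}.
$$
Both terms tend to zero, the first by Theorem \ref{th:main}.

For the upper bound, choose $t$ with $t+D(\log(1/p(t,R)))\le2L$. Let
$$
y=\max\{\log(1/p(t,R)),\sqrt L\},\qquad n=\lceil e^{2y}\rceil .
$$
For large $R$, Lemma \ref{th:elem} gives $D(y)\le2L$ and $D(\log n)\le6L$. By Theorem \ref{th:main}, at least $n/2$ particles are alive at time $30L$, with probability tending to one. Given the genealogy, their configuration has the same law as its mirror image. So with probability at least $\frac12-o(1)$, at least $n/4$ of them lie in $[0,\infty)$.

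Follow one line of descent from each of these particles for a further time $t$. The lines pass $R$ independently, each with probability at least $e^{-y}$. Since $(1-e^{-y})^{n/4}\to0$, we obtain
\begin{equation}\label{eq:half}
\liminf_{R\to\infty}\PP(H_R\le32L)\ge\tfrac12 .
\end{equation}

Finally, follow the line of first children of the initial particle. Its positions at the branching times form a symmetric random walk, which is non-negative infinitely often. At each such time, the second child starts an independent copy of the whole process from a non-negative position. Fix $K$. The first $K$ of these copies have started by an almost surely finite time, which does not depend on $R$. Applying \eqref{eq:half} to each copy gives $\limsup_R\PP(H_R>33L)\le2^{-K}$, and $K$ is arbitrary.
\end{proof}

\begin{remark}
Let $X$ be Brownian motion. If $\EE N<\infty$, then $D(y)$ is of order $y$ and $L(R)$ is of order $R$, in agreement with the linear speed in \cite{DT}. Suppose instead that $\PP(N>k)\sim k^{-1}(\log k)^{-b}$ with $0<b<1$. Then $\rho(x)$ is of order $x^{1-b}$, so $D(y)$ is of order $y^b$. Minimising $t+(R^2/t)^b$ shows that $H_R$ is of order $R^{2b/(1+b)}$. The front therefore accelerates at a polynomial rate.
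\end{remark}

\begin{remark}
We have not tried to optimise the numerical constants. We do not know whether, for every non-explosive process, some refinement of $D$ gives $T_n$ up to a factor $1+o(1)$.
\end{remark}

\end{document}
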